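\documentclass[12pt]{article}
\usepackage[height=10in, width=7in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the global existence and stabilization of arbitrary periodic solutions of the damped higher order nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schober and Islas observed numerically that spatially periodic breathers stabilize under the damped higher order nonlinear Schr\"odinger (HONLS) equation. We prove stabilization for smooth initial data of any size and any positive damping. Let $L$ be the period and $\epsilon$ the coefficient of the higher order terms. If $2L/(3\pi\epsilon)$ is not an integer, the equation is globally well-posed in $H^s$ for every $s\ge1$, with or without damping. Without damping the $H^1$ norm grows at most exponentially, at a rate controlled by the $L^2$ norm. With damping $\gamma>0$, every solution is asymptotic to a damped linear wave, and the distance $\eta(t)$ from a smooth solution to any other solution is comparable to $e^{-\gamma t}\eta(0)$ for all time. If $2L/(3\pi\epsilon)$ is an integer, the equation is ill-posed in each of these spaces. The global theory also covers the classical Dysthe equation with its nonlocal mean flow, whose periodic well-posedness was open.
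\end{abstract}

\section{Introduction}

A uniform wave train on deep water is unstable to long modulations \cite{bf}. The nonlinear Schr\"odinger (NLS) equation describes this instability at leading order, and its spatially periodic breathers (SPBs) \cite{aek} are standard models of rogue waves. At the next order in the steepness, Dysthe \cite{dysthe} found third order dispersion, derivative nonlinearities and a nonlocal coupling to the mean flow. Adding linear damping to a Hamiltonian form of his model gives the damped HONLS equation
\begin{equation}\label{honls}
iu_t+u_{xx}+2|u|^2u+i\epsilon\Big(\tfrac12u_{xxx}-8|u|^2u_x-2iu\big[\mathcal H(|u|^2)\big]_x\Big)+i\gamma u=0 .
\end{equation}
Here $u$ has period $L$, $\mathcal H$ is the Hilbert transform, $\epsilon>0$ and $0\le\gamma\le1$.

Schober and Islas \cite{si} integrated \eqref{honls} from SPB data and followed the $H^1$ distance $\eta(t)$ between nearby solutions. In their experiments $\eta$ stops growing when damping has removed the complex double points and complex critical points of the Floquet spectrum. A short time expansion indicated that the double points of nonresonant modes stay effectively closed. The Floquet diagnostic has since been applied to other dissipative models \cite{si22,s26}. This evidence is numerical and formal, and it presupposes that the solutions exist.

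The rigorous periodic theory concerns equations without mean flow. Takaoka \cite{tak} proved local well-posedness in $H^s$, $s\ge1/2$, under a nonresonance condition on the dispersion. The closest result to ours is that of Belloni and Giuliani \cite{bg}, who also survey earlier global results. Without a nonresonance condition, they prove local well-posedness for $s>3/2$. They prove global well-posedness for $s\ge2$ when the term $u^2\bar u_x$ is present, using a conservation law of Laurey \cite{lau}. For general coefficients they control solutions up to times of order $1/\epsilon$. They leave the periodic equation with mean flow as an open problem. Heller and Shao \cite{hs} obtained multilinear estimates for that equation, but not local well-posedness. On $\mathbb R^2$ the Dysthe equation is globally well-posed for small data \cite{mps}.

In this paper we treat \eqref{honls}, together with the classical Dysthe equation, for data of arbitrary size. The difficulty is that the known conserved quantities control nothing beyond the $L^2$ norm: the leading part of the Hamiltonian is a multiple of $\sum k^3|u_k|^2$, which has no sign. We construct a modified $H^1$ energy and show that its logarithmic derivative, averaged in time, is bounded in terms of the $L^2$ norm alone. This gives global existence for all $\gamma\ge0$, and stabilization for all $\gamma>0$, provided that
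\begin{equation}\label{nr}
\frac{2L}{3\pi\epsilon}\notin\Z .
\end{equation}
Condition \eqref{nr} holds for the parameters of \cite{si}, namely $\epsilon=0.05$ and $L=2\sqrt2\pi$ or $4\sqrt2\pi$. A condition of the same form appears in \cite{tak,kt}. We show that for \eqref{honls} it is also necessary.

Several of our tools are borrowed. The local theory uses differentiation by parts \cite{bit,ko}. Modified energies are used for related equations in \cite{ptv,bg}. Time intervals that shrink with the frequency appear in \cite{ktz} and, with bilinear estimates on the circle, in \cite{sch,mt}. Our counting argument follows Bourgain \cite{bou}, and the expansion in piecewise free waves comes from the theory of $U^p$ and $V^p$ spaces \cite{hhk}.

The paper is arranged in the following way. Section~2 describes the resonances and constructs local solutions. Section~3 states the global existence theorem, deduces stabilization and its consequences for the Floquet spectrum, and treats the periods excluded by \eqref{nr}. Section~4 proves the global existence theorem, and Section~5 lists what remains open.

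\section{Analytical Framework}

\subsection{Floquet spectrum and stabilization}

Let $\Delta(u,\lambda)$ be the trace of the transfer matrix, over one period, of the Zakharov--Shabat system
\[
\phi_1'=-i\lambda\phi_1+iu\phi_2,\qquad \phi_2'=i\bar u\phi_1+i\lambda\phi_2 .
\]
The double points and critical points of \cite{si} are zeros of $\Delta'=\partial\Delta/\partial\lambda$, with $\Delta=\pm2$ and $-2<\Delta<2$ respectively. As in \cite{si}, two solutions $u,v$ are compared through
\[
\eta(t)=\|u(t)-v(t)\|_{H^1}.
\]

\subsection{Resonances of the damped HONLS equation}

We rescale $x$ so that the period is $2\pi$, and write $D=-i\partial_x$ and $f=\sum f_ke^{ikx}$. The norm $\|f\|$ and the product $\jb{f,g}$ are those of $L^2$ with normalized measure, and $\jb k=(1+k^2)^{1/2}$. We consider the family
\begin{equation}\label{gen}
\begin{gathered}
u_t=-i\omega(D)u+\N(u)-\gamma u,\qquad \omega(k)=\alpha k^2+\beta k^3,\quad\beta\ne0,\\
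\N(u)=uV,\qquad V=ic_0|u|^2+c_1\bar uu_x+c_2(|u|^2)_x+ic_3|D|\,|u|^2,
\end{gathered}
\end{equation}
with arbitrary real coefficients. Since $u^2\bar u_x=u(|u|^2)_x-|u|^2u_x$, it contains the classical Dysthe equation in a moving frame. Put
\[
\kappa=-\frac{2\alpha}{3\beta}.
\]
Equation \eqref{honls} has $c_2=0$, $c_3\neq0$ and $\kappa=2L/(3\pi\epsilon)$.

Let $w=e^{\gamma t}u$, $\theta(t)=e^{-2\gamma t}$ and $\Theta(t)=\int_0^t\theta$. Then
\begin{equation}\label{weq}
w_t=-i\omega(D)w+\theta\N(w).
\end{equation}
A {\sl free wave} is a solution of $f_t=-i\omega(D)f$, and we write $\tilde f(t)=e^{it\omega(D)}f(t)$. If $w$ is bounded in $H^1$, then $\N(w)$ is bounded in $L^2$. Moreover
\begin{equation}\label{reV}
\re V=(c_1/2+c_2)(|w|^2)_x ,
\end{equation}
so $M=\|w\|^2$ is conserved. In Fourier variables,
\[
\N(w)_{k_4}=i\sum_{k_1-k_2+k_3=k_4}\nu\, w_{k_1}\bar w_{k_2}w_{k_3},\qquad
\nu=c_0+c_1k_3+c_2(k_1-k_2)+c_3|k_1-k_2| .
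\]
Set $p=k_1-k_2$, $q=k_1-k_4=k_2-k_3$ and $n=k_1+k_3=k_2+k_4$. Direct calculation gives
\begin{gather}
\omega(k)+\omega(n-k)=2\omega(n/2)+3\beta(n-\kappa)(k-n/2)^2,\label{pair}\\
\Omega:=\omega(k_1)-\omega(k_2)+\omega(k_3)-\omega(k_4)=3\beta pq(n-\kappa).\label{Omega}
\end{gather}
For every integer $n\ne\kappa$ we have $|n-\kappa|\gtrsim\jb n$.

The terms of $\N(w)_k$ with $pq=0$ add up to
\begin{equation}\label{res}
i\big(M\ell(k)+r_k(w)\big)w_k,\qquad \ell(k)=(c_1+c_2)k+c_3|k|,
\end{equation}
where $r_k(w)=\sum_jr_{kj}|w_j|^2$ with $|r_{kj}|\lesssim\jb j$. If $\kappa\notin\Z$, these are the only terms with $\Omega=0$.

\subsection{Normal form and local solutions}

Define the trilinear operator
\[
B(f,g,h)_{k}=\sum_{k_1-k_2+k_3=k,\ \Omega\ne0}\frac{\nu}{\Omega}\,f_{k_1}\bar g_{k_2}h_{k_3}.
\]
We write $B(w)=B(w,w,w)$, and $B'(w)$ for its real derivative.

\begin{lemma}\label{lemB}
For $s\ge1$ and any $\kappa$,
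\[
\|\N(w)\|_{H^{s-1}}+\|B(w)\|_{H^{s+1}}\lesssim\|w\|_{H^1}^2\|w\|_{H^s},\qquad
\|B'(w)\N(w)\|_{H^s}\lesssim\|w\|_{H^1}^4\|w\|_{H^s}.
\]
The three maps are Lipschitz from bounded sets of $H^s$ into the spaces indicated.
\end{lemma}

\begin{proof}
Let $N_1\ge N_2\ge N_3$ be the numbers $\jb{k_1},\jb{k_2},\jb{k_3}$ in decreasing order. Then $|\nu|+\jb{k_4}\lesssim N_1$. The bound for $\N$ follows from Young's inequality and $\sum|w_k|\lesssim\|w\|_{H^1}$.

Each $2k_j$ has the form $n\pm p\pm q$, so the largest of $|p|,|q|,\jb n$ is comparable to $N_1$. If the second largest is at least a tenth of the largest, then $|\Omega|\gtrsim N_1^2$. Otherwise all four $\jb{k_j}$ are comparable to $N_1$, and $|\Omega|\gtrsim N_1$. For fixed $k_4$ there are $O(\jb{k_4}^2)$ terms of this second kind. Hence, uniformly in $k_4$,
\[
\sum\Big|\frac{\nu}{\Omega}\,\frac{N_1}{N_2N_3}\Big|^2\lesssim\sum\frac1{(N_2N_3)^2}+1\lesssim1 .
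\]
By the Cauchy--Schwarz inequality, for $\sigma\ge0$,
\[
\|B(f,g,h)\|_{H^\sigma}^2\lesssim\sum_{k_1,k_2,k_3}\big(N_1^{\sigma-1}N_2N_3\big)^2|f_{k_1}g_{k_2}h_{k_3}|^2 .
\]
Taking $\sigma=s+1$ bounds $B(w)$. Taking $\sigma=s$, and distinguishing whether $f$ carries the highest frequency, gives
\[
\|B'(w)f\|_{H^s}\lesssim\|w\|_{H^1}^2\|f\|_{H^{s-1}}+\|w\|_{H^1}\|w\|_{H^s}\|f\| .
\]
We apply this with $f=\N(w)$. The Lipschitz bounds follow by multilinearity.
\end{proof}

Assume $\kappa\notin\Z$, and let $P_{\le K}$ and $P_{>K}$ be the sharp Fourier projections. For a solution $w\in L^\infty H^1$ put
\[
z=w+\theta P_{>K_0}B(w).
\]
We may differentiate $B(w)_k$ term by term, since the resulting series converge absolutely with bounds uniform in time. The nonresonant cubic terms with $|k|>K_0$ cancel, and \eqref{res} gives
\begin{equation}\label{zeq}
z_t=-i\big(\omega(D)-\theta M\ell(D)\big)z+\theta G(t,w),
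\end{equation}
where
\[
G=P_{\le K_0}\big[\N(w)-iM\ell(D)w\big]+P_{>K_0}\big[ir(w)w-2\gamma B(w)-i\theta M\ell(D)B(w)+\theta B'(w)\N(w)\big].
\]
Here $r(w)$ is the Fourier multiplier $r_k(w)$. The linear part of \eqref{zeq} has the unitary propagator
\[
U_M(t)=\exp\big(-it\omega(D)+iM\Theta(t)\ell(D)\big).
\]
By Lemma~\ref{lemB}, for $K_0=K_0(s,A)$ large and $\|w\|_{H^1}\le A$,
\begin{equation}\label{G1}
\|z-w\|_{H^s}\le\tfrac\theta2\|w\|_{H^s},\qquad\|G\|_{H^s}\le C(s,A)\|w\|_{H^s}.
\end{equation}
Similarly, if $w$ and $w'$ have $H^s$ norms at most $A$,
\begin{equation}\label{G2}
\|(z-z')-(w-w')\|_{H^s}\le\tfrac\theta2\|w-w'\|_{H^s},\qquad\|G-G'\|_{H^s}\le C(s,A)\|w-w'\|_{H^s}.
\end{equation}

\begin{proposition}\label{local}
Let $\kappa\notin\Z$, $s\ge1$ and $w_0\in H^s$. Equation \eqref{weq} has a solution in $C([0,T];H^s)$, where $T>0$ depends only on a bound for $\|w_0\|_{H^1}$. It is unique in $C([0,T];H^1)$ and depends continuously on $w_0\in H^s$. As long as $\|w\|_{H^1}\le A$,
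\begin{equation}\label{persist}
\|w(t)\|_{H^s}\le3\|w_0\|_{H^s}e^{C(s,A)\Theta(t)} .
\end{equation}
\end{proposition}

\begin{proof}
The Galerkin truncations of \eqref{weq} conserve $M$, so they are global. They satisfy \eqref{zeq} with the truncating projection inserted in $z$ and $G$. By \eqref{G1} and Gronwall's inequality they obey \eqref{persist}. The case $s=1$, with $A=8\|w_0\|_{H^1}$, then gives a uniform $H^1$ bound on an interval $[0,T]$ as stated. By compactness a subsequence converges in $C([0,T];H^{3/4})$ to a solution in $L^\infty H^s$.

For this solution, Duhamel's formula for \eqref{zeq} shows that $z\in C([0,T];H^s)$. The function $B(w)$ is bounded in $H^{s+1}$ and has continuous Fourier coefficients, so it is also continuous in $H^s$. Hence so is $w$. Estimate \eqref{persist} follows again from \eqref{G1}.

Now subtract the Duhamel formulas for two solutions. The terms in which the difference of the propagators acts on $z(0)$ and on $G(t,w)$ vanish if $M'=M$. By dominated convergence they tend to zero in $H^s$, uniformly on $[0,T]$, as $M'\to M$. Uniqueness and continuous dependence follow from \eqref{G2} and Gronwall's inequality.
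\end{proof}

\section{Routes to stability in the damped HONLS equation}

\subsection{Nonresonant periods}

Our main result is the following. Its proof occupies Section~4.

\begin{theorem}[Global existence]\label{global}
Let $\kappa\notin\Z$, $0\le\gamma\le1$ and $s\ge1$. For every $u_0\in H^s$, Equation \eqref{gen} has a unique solution $u\in C([0,\infty);H^s)$. On bounded time intervals it depends continuously on $u_0$. Moreover
\begin{equation}\label{main}
\|u(t)\|_{H^1}\le C\,\big(1+\|u_0\|_{H^1}\big)\,e^{C\Theta(t)-\gamma t},\qquad\Theta(t)\le\min\Big(t,\frac1{2\gamma}\Big).
\end{equation}
The constant $C$ depends only on $\alpha,\beta,c_0,\dots,c_3$ and a bound for $\|u_0\|_{L^2}$. In particular it is independent of $\gamma$.
\end{theorem}

\begin{theorem}[Stabilization]\label{stab}
Let $\kappa\notin\Z$ and $0<\gamma\le1$.

{\rm(i)} For every $u_0\in H^s$, $s\ge1$, there is $u_+\in H^s$ such that
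\[
\big\|e^{\gamma t}u(t)-e^{-it\omega(D)}u_+\big\|_{H^s}\to0\qquad(t\to\infty).
\]

{\rm(ii)} Let $u,v$ be the solutions with distinct data $u_0\in H^2$ and $v_0\in H^1$. Then
\begin{equation}\label{sat}
\left|\,\ln\frac{e^{\gamma t}\eta(t)}{e^{\gamma t_0}\eta(t_0)}\right|\le Ce^{-2\gamma t_0}\qquad(0\le t_0\le t),
\end{equation}
where $C$ depends only on the equation and on bounds for $\|u_0\|_{H^2}$ and $\|v_0\|_{H^1}$.
\end{theorem}

With $t_0=0$, estimate \eqref{sat} shows that $\eta(t)$ is comparable to $e^{-\gamma t}\eta(0)$ for all time. Thus every SPB, with any number of unstable modes, generates a Lyapunov stable solution of \eqref{honls}. With $t_0$ large, it shows that the amplification factor $e^{\gamma t}\eta(t)/\eta(0)$ saturates exponentially fast.

\begin{proof}
(i) By \eqref{main} and \eqref{persist}, $w$ is bounded in $H^s$ on $[0,\infty)$. Since $\theta$ is integrable, \eqref{zeq} and \eqref{G1} show that $U_M(t)^{-1}z(t)$ has a limit $z_\infty$ in $H^s$, and that $z-w\to0$. Take $u_+=e^{iM\ell(D)/(2\gamma)}z_\infty$.

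(ii) Let primed quantities refer to $v$, and use the same $K_0$ for both solutions. The difference $d=z-z'$ satisfies
\[
d_t=-i\big(\omega(D)-\theta M'\ell(D)\big)d+\theta\big[i(M-M')\ell(D)z+G-G'\big].
\]
At every time $|M-M'|\le C\|w-w'\|$, and $z$ is bounded in $H^2$. By \eqref{G2}, the bracket therefore has $H^1$ norm at most $C\|d\|_{H^1}$. Gronwall's inequality in both time directions shows that $\ln\|d\|_{H^1}$ changes by at most $C\int_{t_0}^\infty\theta$ on $[t_0,t]$. Finally, \eqref{G2} gives $\big|\,\|d\|_{H^1}/(e^{\gamma t}\eta)-1\big|\le\theta/2$.

The propagator $U_M$ is also unitary for the $H^1$ norm on the original period, so the same proof applies to that norm.
\end{proof}

\subsection{The Floquet spectrum along the flow}

We return to period $L$ and put $E_0=\int_0^L|u_0|^2dx$. The next statement combines Theorem~\ref{global} with two classical arguments: counting zeros by Rouch\'e's theorem (compare \cite{lm}), and the closing of gaps by a shorter period (compare \cite{gk}).

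\begin{corollary}\label{floq}
Assume \eqref{nr}, and let $u$ solve \eqref{honls} with $0\ne u_0\in H^1$.

{\rm(i)} If $\gamma>0$, then $u(t)$ has no complex double points and no complex critical points for
\[
t>\frac1\gamma\ln\frac{\sqrt{LE_0}}{\operatorname{arccosh}2}.
\]

{\rm(ii)} Suppose $u_0$ has period $L/j$, and let $\Delta_j$ be the discriminant over that period. If $j\nmid l$, then for all $t\ge0$ every root of $\Delta_j(u(t),\lambda)=2\cos(\pi l/j)$ satisfies $\Delta=2(-1)^l$ and $\Delta'=0$.
\end{corollary}

\begin{proof}
(i) Picard iteration gives
\[
\Delta=2\cos\lambda L+\sum_{m\ge1}(-1)^m\int_{0<x_1<\dots<x_{2m}<L}\big(\Upsilon e^{-i\lambda\xi}+\bar\Upsilon e^{i\lambda\xi}\big)\,dx_1\cdots dx_{2m},
\]
where $\Upsilon=\bar u(x_1)u(x_2)\cdots\bar u(x_{2m-1})u(x_{2m})$ and $\xi=L-2\sum_a(x_{2a}-x_{2a-1})\in[-L,L]$. With $\varrho=\int_0^L|u|\,dx$, it follows that
\[
|\Delta'+2L\sin\lambda L|\le2L(\cosh\varrho-1)\cosh(L\im\lambda).
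\]
For the stated times $\varrho\le e^{-\gamma t}\sqrt{LE_0}<\operatorname{arccosh}2$. On the lines $L\re\lambda\in\pi/2+\pi\Z$ we have $|\sin\lambda L|=\cosh(L\im\lambda)$. Rouch\'e's theorem on tall rectangles gives exactly one zero of $\Delta'$ between consecutive lines, and none on them. That zero is real, because $\Delta(\bar\lambda)=\overline{\Delta(\lambda)}$.

(ii) By uniqueness, $u(t)$ keeps the period $L/j$. Near such a root, $\Delta_j=2\cos\vartheta$ with $\vartheta$ analytic in $\lambda$ and equal to $\pi l/j$ at the root. Then $\Delta=2\cos j\vartheta$.
\end{proof}

The $j$-th single mode SPB over a Stokes wave of amplitude $a$ has period $L/j$ and $\Delta_j=2\cos\big((L/j)\sqrt{a^2+\lambda^2}\big)$. Its nonresonant double points, $\lambda^2=(l\pi/L)^2-a^2$ with $j\nmid l$, are roots of the kind in (ii). They therefore remain exactly closed for all time.

\subsection{Resonant periods}

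When $\kappa$ is an integer, the mean flow couples the modes $k$ and $\kappa-k$ resonantly. The result is a Jordan block of size proportional to $k$. We again take the period to be $2\pi$.

\begin{theorem}[Ill-posedness]\label{ill}
Let $\kappa\in\Z$, $c_2=0$, $c_3\ne0$, $s\ge1$ and $a>0$. Put
\[
u_*=a(1+e^{i\kappa x}),\qquad u_0^{(k)}=u_*+\frac{e^{ikx}}{k^s\ln k},\qquad t_k=\frac{(\ln k)^2}k .
\]
Then $u_0^{(k)}\to u_*$ in $H^s$ and $t_k\to0$. There is no $A$ such that, for infinitely many $k$, Equation \eqref{gen} has a solution in $C([0,t_k];H^s)$ with data $u_0^{(k)}$ and norm at most $A$.
\end{theorem}

Consequently \eqref{honls} is well-posed in $H^s$, $s\ge1$, if and only if \eqref{nr} holds.

\begin{proof}
Suppose such solutions exist. Implicit constants may depend on $A$ but not on $k$. Let $Y=\sum_jw_jw_{\kappa-j}$. By \eqref{pair}, $Y_t=-2i\omega(\kappa/2)Y+O(1)$. Also $Y(0)=\|u_*\|^2=M+O(k^{-2s})$. Hence $k(Y-M)=O(1+kt)$.

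Besides \eqref{res}, the resonant part of $\N(w)_m$ now contains the terms with $n=\kappa$ and $pq\ne0$. On these terms $k_2=\kappa-m$ and $\nu=c_3|m|+O(\jb{k_1})$, so their sum is
\[
i\big(c_3|m|Y+O(1)\big)\bar w_{\kappa-m}.
\]
The two omitted terms, $k_1\in\{m,\kappa-m\}$, are absorbed in the error because $|m\,w_mw_{\kappa-m}|=O(1)$.

Put $z=w+\theta B(w)$. By Lemma~\ref{lemB}, $z_m-w_m=O(\jb m^{-s-1})$ and
\[
\dot z_m=-i\omega(m)z_m+i\theta\big(M\ell(m)z_m+c_3|m|Y\bar z_{\kappa-m}\big)+O(\jb m^{-s}).
\]
We use this for $m=k$ and $m=\kappa-k$. Since $\omega(\kappa-k)=-\omega(k)+O(1)$ and $\theta=1+O(t)$, the vector $Z=(z_k,\bar z_{\kappa-k})^T$ satisfies
\[
\dot Z=i\big(c_1Mk-\omega(k)\big)Z+ic_3Mk\begin{pmatrix}1&1\\-1&-1\end{pmatrix}Z+O\big((1+kt)k^{-s}\big).
\]
The initial value is $Z(0)=(k^{-s}/\ln k,\,0)^T+O(k^{-s-1})$. The matrix has square zero, so the propagator is explicit and has norm $O(1+kt)$. The second component of $Z$ therefore obeys
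\[
k^s|z_{\kappa-k}(t_k)|\ge|c_3|M\ln k-O\big((\ln k)^6/k\big).
\]
This is unbounded, which contradicts the assumed $H^s$ bound.
\end{proof}

\section{Perturbation Analysis}

We now prove Theorem~\ref{global} by comparing the solution with free waves on short time intervals. Throughout, $\kappa\notin\Z$, and $w$ is a smooth solution of \eqref{weq} on a compact interval $J\subset[0,\infty)$. We fix a power of two $\Lambda\ge1$ with
\[
\Lambda\ge\sup_J\|w\|_{H^1},\qquad\Lambda\ge|J|^{-1}.
\]
Implicit constants depend only on $\alpha,\beta,c_0,\dots,c_3$ and a bound for $M$. We write $\|\cdot\|_I$ for the space-time $L^2$ norm over a time interval $I$.

The letters $K,N\geq1$ denote powers of two. Let $P_1=P_{\le1}$, and let $P_K$ project onto $K/2<|k|\le K$ for $K\ge2$. At scale $K$, a function is {\sl high} if its frequencies lie in $K/8<|k|\le K$, and {\sl low} if they lie in $|k|\le K/8$. At scale $1$, all frequencies $|k|\le1$ count as high. The Bernstein and Gagliardo--Nirenberg inequalities give
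\begin{equation}\label{sup}
\|P_{\le K}w\|_{L^\infty}^2\lesssim\min(K,\Lambda),\qquad\|w\|_{L^\infty}^2\lesssim\Lambda .
\end{equation}

{\sl Decomposition of quadrilinear terms:} Consider the part of a quadrilinear expression in which the largest of the four frequencies lies in the range of $P_K$. Split each factor using $P_K$, $P_{\le K/2}-P_{\le K/8}$ and $P_{\le K/8}$. This gives boundedly many terms, in which each factor is high or low and at least one carries $P_K$. If $K\geq 2$ and only one factor is high, any signed sum of the four frequencies exceeds $K/8$ in modulus.

Next, let $\chi$ be a smooth cutoff equal to $1$ on $[-2,2]$. The functions $\xi\chi(\xi/K)$ and $|\xi|\chi(\xi/K)$ are Fourier transforms of $L^1$ functions of norm $O(K)$. So, on inputs of frequency at most $K$, the trilinear operator $\N$ is an integral of products of translates of its inputs, against a measure of total variation $O(K)$. Translations preserve all the norms used below. We may therefore treat $\N$ as $K$ times an ordinary product, and pair the factors as we wish.

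\subsection{Products of free waves}

For a function $f$ on a time interval $I$, put
\[
[f]_I=\sup_{t\in I}\|f(t)\|+\sup_{t\ne t'\in I}\Big(\frac{|I|}{|t-t'|}\Big)^{1/2}\|\tilde f(t)-\tilde f(t')\| .
\]

\begin{lemma}\label{bil}
{\rm(a)} If $g$ is high at scale $K$, then for any $f$,
\[
\|fg\|_I\lesssim|I|^{1/2}\Big(1+\frac1{K|I|}\Big)^{1/4}[f]_I[g]_I .
\]
{\rm(b)} If $f=P_{\le K/8}f$ and $g=P_Kg$ are free waves, $K\ge2$ and $|I|\sim K^{-2}$, then $\|fg\|_I\lesssim|I|^{1/2}\|f\|\,\|g\|$.
\end{lemma}

\begin{proof}
Put $\mu=1/|I|$. For real numbers $\lambda_k$,
\begin{equation}\label{sieve}
\int_I\Big|\sum_k a_ke^{i\lambda_kt}\Big|^2dt\lesssim|I|\,\max_\tau\#\{k:|\lambda_k-\tau|\le\mu\}\sum_k|a_k|^2 .
\end{equation}
To see this, majorize the indicator of $I$ by a multiple of a Fej\'er kernel with spectrum in $[-\mu,\mu]$, and apply Schur's test.

Suppose first that $f$ and $g$ are free. By \eqref{pair}, the time frequencies in $(fg)_n=\sum_kg_kf_{n-k}$ are, up to a common shift and sign, $3\beta(n-\kappa)y^2$ with $y=k-n/2$. In case (b), both $|n|$ and $|y|$ are $\gtrsim K$. The count in \eqref{sieve} is then $O(1+\mu/K^2)=O(1)$, which proves (b).

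In case (a), put $R=1+(\mu/K)^{1/2}$. The modes $|n|\le R$ contribute $O(R)|I|\,\|f\|^2\|g\|^2$ to $\|fg\|_I^2$, by the Cauchy--Schwarz inequality. For $|n|>R$, either $\jb n\gtrsim K$ or $|y|\gtrsim K$.
\begin{itemize}
\item In the first case $y^2$ is confined to an interval of length $O(\mu/K)$, which allows $O(R)$ values of $k$.
\item In the second case $y^2$ is confined to an interval of length $O(\mu/R)$, which allows $O(1+\mu/(RK))=O(R)$ values.
\end{itemize}
This proves (a) for free waves.

For general $f$, divide $I$ into $2^j$ equal parts. On each part, let $f^{(j)}$ be the free wave that agrees with $f$ at the left endpoint. Then $f=f^{(0)}+\sum_{j\ge1}(f^{(j)}-f^{(j-1)})$. The $j$-th term is free on each of the $2^j$ parts and has norm at most $2^{-j/2}[f]_I$. Expand $g$ in the same way. By the free estimate, the product of the $j$-th and $l$-th terms obeys the bound in (a) with the extra factor $2^{\max(j,l)/4-(j+l)/2}$. These factors are summable.
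\end{proof}

\subsection{First order results: the solution is nearly free}

We group the frequencies into blocks, with projections $Q_\Lambda=P_{\le\Lambda}$ and $Q_N=P_N$ for $N>\Lambda$. Then $\|Q_Nw\|\le C_0\Lambda/N$ with $C_0=2+M^{1/2}$. For a Fourier multiplier $m$, put
\[
\|m\|_*=\sum_{N\ge\Lambda}\frac\Lambda N\,\max_{k\text{ in block }N}|m(k)| .
\]
If $|m|\le1$, then $\|m\|_*\le2$. If in addition $m$ is supported in the high frequencies at scale $K$, then $\|m\|_*\lesssim\min(1,\Lambda/K)$.

\begin{lemma}\label{hold}
For $N\ge\Lambda$ and $t,t'\in J$ with $|t-t'|\le1/N$,
\begin{equation}\label{inc}
\|Q_N(\tilde w(t)-\tilde w(t'))\|\lesssim(N|t-t'|)^{1/2}\,\Lambda/N .
\end{equation}
\end{lemma}

\begin{proof}
For $0<h\le1$ let
\[
X(h)=\sup\big\{(N/\Lambda)[Q_Nw]_I:\ N\ge\Lambda,\ I\subset J,\ |I|\le h/N\big\}.
\]
Since $w$ is smooth, $X$ is finite and $\limsup_{h\to0}X(h)\le C_0$. Halving intervals shows that $X(2h)\le3X(h)$. If $m$ is supported in $|k|\le K$, then
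\begin{equation}\label{mult}
[m(D)w]_I\le X(h)\|m\|_*\qquad\text{whenever }|I|\le h/\max(K,\Lambda).
\end{equation}

Let $I=[t,t']\subset J$ with $h':=N|I|\le h$. By duality, it suffices to estimate $\int_I\theta\jb{\N(w),v}\,dt$, where $v=Q_Nv$ is a free wave of norm one. Decompose the integrand according to the scale $K$ of the largest frequency. The signed sum of the four frequencies is zero, so every nonzero term has two high factors. Pair each of these with one of the other two factors, and apply Lemma~\ref{bil}(a) to both pairs, together with \eqref{mult}.

{\bf i.} Scales $K<N$ occur only when $N=\Lambda$. Their contribution is
\[
\lesssim K|I|\,(K|I|)^{-1/2}X(h)^3=(h'K/N)^{1/2}X(h)^3 .
\]

{\bf ii.} For $K\ge N$, divide $I$ into $K/N$ intervals of length $h'/K$. At least one high factor comes from $w$. If $K\ge8N$, then $v$ is low, so two do. The contribution is
\[
\lesssim K|I|\,h'^{-1/2}\Big(\frac\Lambda K\Big)^jX(h)^3=h'^{1/2}\,\frac KN\Big(\frac\Lambda K\Big)^jX(h)^3,
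\]
with $j=1$ for $K<8N$ and $j=2$ for $K\ge8N$.

Summing over $K$ gives
\begin{equation}\label{inc2}
\|Q_N(\tilde w(t)-\tilde w(t'))\|\le C_1(N|t-t'|)^{1/2}\,(\Lambda/N)\,X(h)^3 .
\end{equation}
Hence $X(h)\le C_0+C_1h^{1/2}X(h)^3$.

Choose $h_0=2^{-j_0}$ with $C_1h_0^{1/2}(6C_0)^3\le C_0$. If $X(h)\le2C_0$ and $2h\le h_0$, then $X(2h)\le6C_0$, and the last inequality improves this to $X(2h)\le2C_0$. Induction from small dyadic $h$ gives $X(h_0)\le2C_0$. Thus $X(1)\le2\cdot3^{j_0}C_0\lesssim1$, and \eqref{inc2} gives \eqref{inc}.
\end{proof}

Since $|J|\ge1/\Lambda$, we can divide $J$ into equal intervals whose length is between one half and one times $1/\max(K,\Lambda)$. Let $m_1,m_2$ be supported in $|k|\le K$, with one of them supported in the high frequencies at scale $K$. Lemma~\ref{bil}(a) and \eqref{mult}, with $X(1)\lesssim1$, give
\begin{equation}\label{key}
\|m_1(D)w\cdot m_2(D)w\|_J\lesssim|J|^{1/2}(1+\Lambda/K)^{1/4}\|m_1\|_*\|m_2\|_* .
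\end{equation}
If $|m_1|,|m_2|\le1$, the right side is at most a constant times
\begin{equation}\label{rho}
|J|^{1/2}\rho_K,\qquad\rho_K=\min\big((\Lambda/K)^{1/4},\,\Lambda/K\big).
\end{equation}

The next estimate gains a factor $\Lambda^{1/2}$ over the bound that follows from \eqref{sup}.

\begin{proposition}\label{quad}
If $|m(k)|\le|k|+(\Lambda|k|)^{1/2}$, then $\|w\,m(D)w\|_J\lesssim|J|^{1/2}\Lambda$.
\end{proposition}

\begin{proof}
With $P_{<K}=P_{\le K}-P_K$, write
\[
w\,m(D)w=\sum_K\big(P_Kw\cdot m(D)P_{<K}w+P_{\le K}w\cdot m(D)P_Kw\big).
\]
For $K\le\Lambda$, the restriction of $m$ to $|k|\le K$ has $*$-norm at most $2(\Lambda K)^{1/2}$. By \eqref{key}, the $K$-th term is $O(|J|^{1/2}\Lambda^{3/4}K^{1/4})$. These terms sum to $O(|J|^{1/2}\Lambda)$.

For $K>\Lambda$, the restriction has $*$-norm $O(\Lambda\ln(2K/\Lambda))$. The products in which the factor without $m(D)$ is high are therefore $O\big(|J|^{1/2}(\Lambda^2/K)\ln(2K/\Lambda)\big)$. These also sum to $O(|J|^{1/2}\Lambda)$.

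The remaining products are $Kfg$, where
\[
f=P_{\le K/8}w,\qquad g=K^{-1}m(D)P_Kw,\qquad K>\Lambda .
\]
Their frequencies lie in $3K/8<|k|\le9K/8$, so they are almost orthogonal. Divide $J$ into equal intervals $I$ with $K^{-2}/2\le|I|\le K^{-2}$. Let $f_I,g_I$ be the free waves that agree with $f,g$ at a point of $I$ where $\|P_Kw\|$ is smallest. By Lemma~\ref{bil}(b),
\[
\|f_Ig_I\|_I^2\lesssim\|P_Kw\|_I^2 .
\]
By \eqref{inc} and Bernstein's inequality, on $I$ we have
\[
\|g-g_I\|\lesssim K^{-1/2}\frac\Lambda K,\qquad
\|f-f_I\|_{L^\infty}\lesssim\sum_{\Lambda\le N\le K}N^{1/2}\,\frac{N^{1/2}}K\,\frac\Lambda N\lesssim\frac\Lambda K\ln\frac{2K}\Lambda .
\]
Also $\|f\|_{L^\infty}\lesssim\Lambda^{1/2}$ and $\|g_I\|\lesssim\Lambda/K$. Hence $\|fg-f_Ig_I\|\lesssim(\Lambda/K)^{3/2}$ on $I$. Altogether,
\[
\sum_{K>\Lambda}K^2\|fg\|_J^2\lesssim\sum_{K>\Lambda}\Big(K^2\|P_Kw\|_J^2+|J|\frac{\Lambda^3}K\Big)\lesssim|J|\Lambda^2 .\qedhere
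\]
\end{proof}

Since $\||D|\,|w|^2\|=\|(|w|^2)_x\|\le2\|ww_x\|$ and $\|w^2\|\lesssim\Lambda^{1/2}$, the proposition gives
\begin{equation}\label{Vbound}
\|V\|_J+\|w|D|w\|_J\lesssim|J|^{1/2}\Lambda .
\end{equation}

\subsection{Second order results: the modified energy}

Write $\mathbf w=w_{k_1}\bar w_{k_2}w_{k_3}\bar w_{k_4}$, with sums taken over $k_1+k_3=k_2+k_4$. Equation \eqref{weq} gives
\[
\frac d{dt}\|w_x\|^2=-2\theta\im\sum k_4^2\,\nu\,\mathbf w .
\]
The monomial $\mathbf w$ is unchanged by $k_1\leftrightarrow k_3$ and by $k_2\leftrightarrow k_4$, and it is conjugated by $(k_1,k_3)\leftrightarrow(k_2,k_4)$. The first symmetry replaces $\nu$ by
\[
c_0+\tfrac12c_1n+\tfrac12c_3(|p|+|q|)+\tfrac12c_2(k_4-k_2).
\]
The first three terms are invariant under all these symmetries. In their contribution, $k_4^2$ may be replaced by $\frac14(k_2^2+k_4^2-k_1^2-k_3^2)=-\frac12pq$. In the last term, $\frac12k_4^2(k_4-k_2)$ may be replaced by
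\[
\tfrac18n\big[(k_4-k_2)^2-(k_3-k_1)^2\big]=-\tfrac12npq .
\]
Therefore
\[
\frac d{dt}\|w_x\|^2=\theta\im\sum pq\,\Gamma\,\mathbf w,\qquad\Gamma=c_0+\big(\tfrac12c_1+c_2\big)n+\tfrac12c_3(|p|+|q|).
\]
Define
\[
b=-\frac{\Gamma}{3\beta(n-\kappa)}=b_0+\frac{b_1}{n-\kappa}+b_2\frac{|p|+|q|}{2(n-\kappa)},\qquad
\mathcal S(F)=\sum b\,F_{k_1}\bar w_{k_2}w_{k_3}\bar w_{k_4},
\]
where $b_0,b_1,b_2$ are real constants. Then $\mathcal S(w)$ is real, and $\Omega b=-pq\Gamma$ by \eqref{Omega}. The linear part of \eqref{weq} contributes $\im\sum\Omega b\,\mathbf w$ to the derivative of $\mathcal S(w)$. The quartic terms thus cancel, leaving
\begin{equation}\label{energy}
\frac d{dt}\Big(\|w\|_{H^1}^2+\theta\mathcal S(w)\Big)=-2\gamma\theta\,\mathcal S(w)+4\theta^2\re\mathcal S(\N(w)).
\end{equation}

{\sl The correction in physical space:} Put $\Psi[f]=(D-\kappa)^{-1}(wf)$. The operator $(D-\kappa)^{-1}$ is convolution with the bounded function $2\pi ie^{i\kappa x}/(1-e^{2\pi i\kappa})$, $0<x<2\pi$. Hence
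\begin{equation}\label{Psi}
\|\Psi[f]\|_{L^\infty}\lesssim\|f\|,\qquad\|\Psi[f]\|_{H^1}\lesssim\|wf\| .
\end{equation}
In $\mathcal S(F)$, the symmetry $k_2\leftrightarrow k_4$ lets us replace $(|p|+|q|)/2$ by $|q|=|k_3-k_2|$. From $\int_{\mathbb R}(1-\cos\xi y)y^{-2}dy=\pi|\xi|$ we obtain
\[
|k_3-k_2|=|k_3|+|k_2|-\frac1\pi\int_{\mathbb R}(e^{ik_3y}-1)(e^{-ik_2y}-1)\frac{dy}{y^2}.
\]
With $\delta_yw=w(\cdot+y)-w$, this gives
\begin{equation}\label{S}
\begin{split}
\mathcal S(F)={}&b_0\jb{Fw,w^2}+b_1\jb{Fw,\Psi[w]}+b_2\jb{F|D|w,\Psi[w]}\\
&-\frac{b_2}\pi\int_{\mathbb R}\jb{F\delta_yw,\Psi[\delta_yw]}\frac{dy}{y^2}+b_2\jb{Fw,\Psi[|D|w]}.
\end{split}
\end{equation}

\begin{proposition}\label{six}
We have $|\mathcal S(w)|\lesssim\|w\|_{H^1}$ and $\displaystyle\int_J\big|\re\mathcal S(\N(w))\big|\,dt\lesssim|J|\Lambda^2$.
\end{proposition}

\begin{proof}
The first bound follows from \eqref{Psi} and \eqref{S}, because both $\|w\|_{L^4}^4$ and $\int\|\delta_yw\|^2y^{-2}dy$ are $O(\|w\|_{H^1})$. For the second bound, take $F=wV$ in \eqref{S} and consider the five terms in turn.

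{\bf i.} The real part of the first term is a multiple of $\int|w|^4\re V\,dx$. It vanishes by \eqref{reV}.

{\bf ii.} The second and third terms are $O\big(\|V\|(\|w^2\|+\|w|D|w\|)\big)$. By \eqref{Vbound}, their time integrals are $O(|J|\Lambda^2)$.

{\bf iii.} For the fourth term, put $\zeta=\Lambda|y|$. Then
\[
|e^{iky}-1|\le2\Lambda^{-1}\min(\zeta,\zeta^{1/2})\big(|k|+(\Lambda|k|)^{1/2}\big).
\]
Proposition~\ref{quad} gives $\|w\,\delta_yw\|_J\lesssim|J|^{1/2}\min(\zeta,\zeta^{1/2})$. By \eqref{Psi}, $\|\Psi[\delta_yw]\|_{L^\infty}\lesssim\min(\zeta,1)$. The time integral of the term is therefore at most a constant times
\[
\|V\|_J\,|J|^{1/2}\Lambda\int_0^\infty\min(\zeta,\zeta^{1/2})\min(\zeta,1)\frac{d\zeta}{\zeta^2}\lesssim|J|\Lambda^2 .
\]

{\bf iv.} For the last term put $\Psi=\Psi[|D|w]$. By \eqref{Psi} and \eqref{Vbound},
\[
\|\Psi\|_{L^\infty}\lesssim\Lambda,\qquad\|P_{>K/8}\Psi\|_J\lesssim|J|^{1/2}\Lambda/K .
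\]
Decompose the quadrilinear function $w\N(w)$ according to the scale $K$ of its largest input frequency.

A term with two or more high factors has space-time $L^1$ norm $O(K|J|\rho_K^2)$, by two applications of \eqref{rho}. We pair it with $\Psi\in L^\infty$.

A term with exactly one high factor contains only frequencies above $K/8$. Apply \eqref{rho} to the high factor and one low factor, and \eqref{sup} to the other two. The term then has $\|\cdot\|_J$ norm $O\big(K|J|^{1/2}\rho_K\min(K,\Lambda)\big)$. We pair it with $P_{>K/8}\Psi$.

The total is at most a constant times
\[
|J|\Lambda\sum_K\big(K\rho_K^2+\min(K,\Lambda)\rho_K\big)\lesssim|J|\Lambda\Big(\sum_{K\le\Lambda}\Lambda^{1/4}K^{3/4}+\sum_{K>\Lambda}\frac{\Lambda^2}K\Big)\lesssim|J|\Lambda^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{global}}

First let $u_0$ be smooth. By Proposition~\ref{local}, the solution stays smooth on its maximal interval $[0,T^*)$. If $T^*$ is finite, then $\|w\|_{H^1}$ is unbounded on that interval.

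Fix $0<\tau\le1$ and put
\[
\mathcal E=\|w\|_{H^1}^2+\theta\mathcal S(w)+A,\qquad A=A_0+\tau^{-2}.
\]
By Proposition~\ref{six}, we can choose $A_0$, depending only on the coefficients and the bound for $M$, so that
\[
\tfrac12\big(\|w\|_{H^1}^2+A\big)\le\mathcal E\le\tfrac32\big(\|w\|_{H^1}^2+A\big).
\]
Let $J=[t_0,t_0+\tau]\subset[0,T^*)$, and let $\Lambda$ be the least power of two with $\Lambda^2\ge\sup_J\|w\|_{H^1}^2+A$. Then $\Lambda\ge|J|^{-1}$ and $\Lambda^2\le8\sup_J\mathcal E$. Equation \eqref{energy} and Proposition~\ref{six} give
\[
\sup_J\mathcal E\le\mathcal E(t_0)+C_2\,\tau\,\theta(t_0)\sup_J\mathcal E ,
\]
where $C_2$ is independent of $\tau$, $\gamma$ and the $H^1$ norm. For $\tau\le\tau_0:=\min(1,1/(2C_2))$ it follows that
\begin{equation}\label{step}
\sup_J\mathcal E\le\big(1+2C_2\tau\theta(t_0)\big)\mathcal E(t_0).
\end{equation}

If $T^*$ were finite, we could take $\tau=\min(\tau_0,T^*/2)$ and let $t_0$ increase to $T^*-\tau$. Then \eqref{step} would bound $\|w\|_{H^1}$ on $[0,T^*)$, a contradiction. So $T^*=\infty$. Iterating \eqref{step} with $\tau=\tau_0$ gives
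\[
\mathcal E(t)\le\mathcal E(0)\exp\big(2C_2(\tau_0+\Theta(t))\big),
\]
which implies \eqref{main}.

For $u_0\in H^1$, approximate by smooth data. Continuous dependence carries \eqref{main} over to the solution on its interval of existence, so that solution is global too. The statements in $H^s$ follow from Proposition~\ref{local}. \qed

\section{Conclusions}

We have shown that the periodic damped HONLS equation is globally well-posed in $H^s$, $s\ge1$, exactly when $2L/(3\pi\epsilon)$ is not an integer. The bound \eqref{main} needs no damping, no smallness and no Hamiltonian structure, so it applies to the classical Dysthe equation as well. For positive damping and such periods, the three phenomena reported in \cite{si} for breathers hold in general: the growth of perturbations of smooth solutions saturates, complex double and critical points disappear in finite time, and double points protected by a shorter period never open.

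Some questions remain. We have not shown that the saturation time coincides with the time of the last complex critical point, as the experiments of \cite{si} suggest. Our constants are not uniform as $\kappa$ approaches an integer or as $\epsilon\to0$, and the constant in \eqref{sat} is not uniform as $\gamma\to0$. We do not know whether exponential growth of the $H^1$ norm actually occurs when $\gamma=0$. Integer values of $\kappa$ with $c_2c_3\ne0$, which do not arise for \eqref{honls}, are not covered.

\end{document}
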